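# On the Abel–Jacobi image of a general complete intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the rank of the Abel–Jacobi image of a very general complete intersection of odd dimension $n$ and Hodge level at least 3. It is infinite exactly for the seven families of Calabi–Yau type. In every other case a basis is given by the rulings of the quadrics of rank $n+3$ containing the variety. The same method shows that very general sections of degree $d\ge5$ of the cubic sevenfold, among them a Fano and a Calabi–Yau sixfold, have Griffiths group of infinite rank although they have no odd cohomology.

## 1. Introduction

Let $X$ be a smooth complex projective variety. Its Griffiths group $G^m(X)$ is the group of homologically trivial cycles of codimension $m$ modulo algebraic equivalence, and we put $G^m_{\mathbb Q}(X)=G^m(X)\otimes\mathbb Q$. Griffiths [10] discovered that this space can be nonzero. Clemens [5] found that it is infinite dimensional for a very general quintic threefold, and Albano and Collino [2] proved the same for the cubic sevenfold. They observed that the Hodge structure of the sevenfold resembles that of a Calabi–Yau threefold, and that the earlier examples had not suggested a common explanation. We show that, for complete intersections and as far as the Abel–Jacobi map can see, this resemblance is the only cause of infinite generation. When it is absent we find all the cycles that the map detects.

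Let $X\subset\mathbb P^{N-1}$ be a very general complete intersection of dimension $n=2m-1\ge3$ and multidegree $(d_1,\dots,d_r)$, with $2\le d_1\le\dots\le d_r$. We assume that $H^n(X)$ has level at least 3. By [6] this excludes only the multidegrees $(2)$, $(2,2)$, $(2,2,2)$, the threefolds $(3)$, $(4)$, $(2,3)$, and the cubic fivefold. The monodromy is Zariski dense in the symplectic group [4], so the intermediate Jacobian $J(X)$ contains no abelian subvariety of cycles algebraically equivalent to zero. The Abel–Jacobi map therefore factors through $G^m(X)$. We denote by $\rho(X)$ the rank of its image.

We say that $X$ is *of Calabi–Yau type* if it is one of the following:

- a threefold $(5)$, $(2,4)$, $(3,3)$, $(2,2,3)$ or $(2,2,2,2)$;
- the fivefold $(2,3)$;
- the cubic sevenfold.

A quadric $Q\supset X$ of rank $n+3$ is a cone over a smooth quadric of dimension $2m$, and its vertex misses $X$. The difference of its two rulings cuts on $X$ a homologically trivial cycle $Z_Q$ of codimension $m$, defined up to sign.

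**Theorem 1.** *The rank $\rho(X)$ is infinite if and only if $X$ is of Calabi–Yau type. Otherwise the cycles $Z_Q$ give a basis of the Abel–Jacobi image tensored with $\mathbb Q$, and*

$$\rho(X)=\begin{cases}1&\text{for }(2,d),\\ n+4&\text{for }(2,2,d),\\ \binom{n+6}{3}&\text{for }(2,2,2,2),\\ 0&\text{for all other multidegrees.}\end{cases}$$

Infinite rank in the seven families is due to Clemens [5], Voisin [18], Albano and Collino [2], and Favero, Iliev and Katzarkov [7]. The last line is due to Green [8] and Voisin for hypersurfaces and to Nagel [12] in general; we reprove it on the way. The first two lines follow for large $d$ from Nori's connectivity theorem [14]; see [9], and [13] for effective bounds. What we add is the exact answer in all degrees, and the case of four quadrics, where no degree is large.

Theorem 1 comes from a topological statement. Let $U$ be the space of equations of smooth complete intersections of the given dimension and multidegree, and let $V$ be the local system with fibre $H^n(X,\mathbb Q)$. A family of homologically trivial cycles over an étale $B\to U$ has a class in $H^1(B,V)$.

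**Theorem 2.** *For every étale $B\to U$, with $B$ connected, the mixed Hodge structure $H^1(B,V)$ is pure of type $(m,m)$. If $X$ is not of Calabi–Yau type and all the cycles $Z_Q$ are defined over $B$, their classes form a basis of $H^1(B,V)$.*

So in the Calabi–Yau cases too, every class in $H^1(B,V)$ is a rational multiple of the class of an admissible normal function [16]. The Hodge conjecture would then identify the Abel–Jacobi image of the quintic threefold, or of the cubic sevenfold, tensored with $\mathbb Q$, with the purely topological group $\varinjlim_B H^1(B,V)$. We have not been able to prove this identification. Nor do we control the kernel of the Abel–Jacobi map on $G^m_{\mathbb Q}(X)$, which is expected to be zero.

Albano and Collino also showed that their cycles stay independent on a section of sufficiently high degree, where there is no intermediate Jacobian to detect them. This happens already in low degree.

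**Theorem 3.** *Let $X\subset\mathbb P^8$ be a very general complete intersection of multidegree $(3,d)$, with $d\ge5$. Then $X$ has no odd cohomology and $G^4_{\mathbb Q}(X)$ is infinite dimensional.*

For $d=5$ these are 2-cycles on a Fano sixfold of Picard number one, and for $d=6$ on a Calabi–Yau sixfold. In contrast, the Griffiths group of 1-cycles of a rationally connected variety is zero [17, Corollary 1.8].

The method is that of Green and Nori: the exactness of a Koszul complex bounds the Hodge filtration, and weights do the rest. Keast and Kerr [11] apply it over all étale bases to locally symmetric families. For the three series in Theorem 1 the complex of $V$ is not exact. We show that it becomes exact once $V$ is extended by the known cycles.

We end the introduction by deducing Theorem 1 from Theorem 2. Suppose that $X$ is not of Calabi–Yau type. A homologically trivial cycle $Z$ on $X$ spreads out over some étale $B\to U$, and we may assume that the $Z_Q$ are defined over $B$. By Theorem 2, $Z-\sum a_QZ_Q$ has class zero for suitable $a_Q\in\mathbb Q$. Since $H^0(B,V)=0$, the theorem of the fixed part shows that its normal function is torsion. Conversely, a nontrivial combination of the $Z_Q$ has nonzero class, so its normal function is not torsion at a very general point.

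The quadrics are counted in §4 for the three series. For the other multidegrees there are none. Indeed, they would have corank $r-2$, a condition of codimension $\binom{r-1}{2}$, which exceeds the dimension of the linear system of quadrics containing $X$.

## 2. Infinitesimal invariants and Jacobian rings

For a vector space $T$ and a graded $\operatorname{Sym}T$-module $R$, write $\operatorname{Tor}_j(R)_p$ for the homology of

$$\textstyle\bigwedge^{j+1}T\otimes R_{p-j-1}\to\bigwedge^{j}T\otimes R_{p-j}\to\bigwedge^{j-1}T\otimes R_{p-j+1}.$$

Thus $\operatorname{Tor}_0$ counts generators and $\operatorname{Tor}_1$ counts relations. If $T=T_0\oplus T_1$ and $T_1$ acts as zero, then

$$\operatorname{Tor}_j^{T}(R)_p=\bigoplus_i\ {\textstyle\bigwedge^i}T_1\otimes\operatorname{Tor}^{T_0}_{j-i}(R)_{p-i}.\tag1$$

Let $E$ be an admissible variation of mixed Hodge structure on a smooth variety $B$. At a point $b$, the transpose of the infinitesimal variation makes
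$$R(E)=\bigoplus_q(\operatorname{Gr}_F^qE_b)^\vee$$
a graded module over $\operatorname{Sym}T_bB$. The following argument is Nori's [14].

**Lemma 2.1.** *Assume that $E$ has weights $\ge w$, and that $\operatorname{Tor}_i(R(E))_p=0$ at every point for $i\le j$ and $p\ge p_0$. Then $H^j(B,E)=0$ if $w+j\ge2p_0-1$. It is pure of type $(p_0-1,p_0-1)$ if $w+j=2p_0-2$.*

*Proof.* The complex $\operatorname{Gr}_F^p(\Omega_B^\bullet\otimes E)$ is fibrewise dual to the Koszul complex in degree $p$. Hence $F^{p_0}(\Omega^\bullet_B\otimes E)$ is exact in degrees $\le j$, and its $j$-th hypercohomology vanishes. The image of this hypercohomology contains $F^{p_0}H^j(B,E)$, which is therefore zero. By Hodge symmetry only types $(a,b)$ with $a,b<p_0$ occur. On the other hand, $H^j(B,E)$ has weights $\ge w+j$ [15]. ∎

Now let $X\subset\mathbb P^{N-1}$ be a smooth complete intersection of any dimension $n\ge3$, with equations $f_1,\dots,f_r$ in $S=\mathbb C[x_1,\dots,x_N]$. Introduce variables $y_1,\dots,y_r$ and put

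$$F=\sum y_if_i,\qquad \kappa=\sum d_i-N,\qquad M(a)_q=\bigoplus_{|\alpha|=q}y^\alpha S_{\alpha\cdot d+a}.$$

The tangent space to $U$ is $T=M(0)_1$, and each $M(a)=\bigoplus_{q\ge0}M(a)_q$ is a $\operatorname{Sym}T$-module. Geometrically, let $\pi:P\to\mathbb P^{N-1}$ be the bundle of rank one quotients of $\mathcal E=\bigoplus\mathcal O(d_i)$, and let $\mathcal O(q,a)=\mathcal O_P(q)\otimes\pi^*\mathcal O(a)$. Then $M(a)_q=H^0(P,\mathcal O(q,a))$ for $q\ge0$.

Let $Y\supset X$ be defined by $f_1,\dots,f_{r-1}$. Where $Y$ is smooth we have the variation $E'$ with fibre $H^{n+1}(Y,X;\mathbb Q)$, and an exact sequence

$$0\to H^n(X)_{\rm prim}\to E'\to H^{n+1}(Y)_{\rm prim}\to0.\tag2$$

Suppose that $n$ is odd and $\lambda$ is a primitive algebraic class on $Y$. Then the preimage of $\mathbb Q\lambda$ in $E'$ is the extension given by the normal function of the restricted cycle.

Let $J$ and $J'$ be the intersections of $M(\kappa)$ with the ideals
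$$(\partial F/\partial x_j,\ f_1,\dots,f_r)\qquad\text{and}\qquad(\partial F/\partial x_j,\ f_1,\dots,f_{r-1}).$$
By Euler's formula the second ideal contains $y_rf_r$.

**Proposition 2.2** (see [3]). *As graded $\operatorname{Sym}T$-modules,*
$$R(H^n(X)_{\rm prim})\cong R:=M(\kappa)/J,\qquad R(E')\cong R':=M(\kappa)/J'.$$

In other words, $R_q\cong H^{n-q,q}(X)_{\rm prim}$ and $R'_q\cong H^q(Y,\Omega_Y^{n+1-q}(\log X))$, and the Kodaira–Spencer classes act by multiplication. The vanishing of $R_q$ for $q>n$, and of $R'_q$ for $q>n+1$, is read off from the Koszul complex of the generators of the ideal, which is exact on $P$.

## 3. Syzygies of the Jacobian ring

The first lemma is a form of Green's vanishing theorem. It allows $d_1=1$.

**Lemma 3.1.** *If $p\ge j+1$ and $(p-j-1)d_1+a\ge j$, then $\operatorname{Tor}_j(M(a))_p=0$.*

*Proof.* Put $s=p-j-1$. Let $\mathcal M$ be the kernel of $T\otimes\mathcal O_P\to\mathcal O(1,0)$, and let $\mathcal N$ be the kernel of $T\otimes\mathcal O\to\mathcal E$ on $\mathbb P^{N-1}$. The group in question embeds in $H^1(P,\bigwedge^{j+1}\mathcal M(s,a))$. The sequence
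$$0\to\pi^*\mathcal N\to\mathcal M\to\Omega_\pi(1,0)\to0$$
filters this bundle with quotients $\pi^*\bigwedge^{j+1-c}\mathcal N\otimes\Omega^c_\pi(c+s,a)$.

By Bott's formula, $\Omega_\pi^c(c+s,a)$ has no higher direct images. Its direct image is a sum of line bundles of degree at least $sd_1+a\ge j$. The bundle $\mathcal N$ is 1-regular, so $\bigwedge^k\mathcal N$ is $k$-regular, and $H^1(\bigwedge^k\mathcal N(t))=0$ for $t\ge k-1$. ∎

Put $c_p=(p-2)d_1+\kappa$.

**Lemma 3.2.** *Let $p\ge2$ and $c_p\ge d_r-d_1$. Then $\operatorname{Tor}_0(R)_p=\operatorname{Tor}_0(J)_p=0$, and $\operatorname{Tor}_1(R)_p$ is a quotient of $\operatorname{Tor}_1(M(\kappa))_p$. The latter vanishes if $c_p\ge1$. The same holds for $R'$ and $J'$, with $d_{r-1}$ in place of $d_r$.*

*Proof.* The module $J$ is a quotient of the sum of the $M(\kappa-d_i)$ and of $N$ copies of $M(\kappa+1)$ shifted by one. Apply Lemma 3.1. The proof for $J'$ is the same. ∎

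We return to the assumptions of Theorem 2. The group $H^1(B,V)$ injects into the corresponding group for a dense open subset or a finite étale cover of $B$. We may therefore shrink $B$ and pass to covers freely.

**Proposition 3.3.** *If $X$ is of Calabi–Yau type, $H^1(B,V)$ is of type $(m,m)$. If it is not, and the multidegree is none of $(2,d)$, $(2,2,d)$, $(2,2,2,2)$, then $H^1(B,V)=0$.*

*Proof.* By Lemmas 2.1 and 3.2 it suffices to check that $c_p\ge\max(1,d_r-d_1)$, for $p=m+1$ in the first case and for $p=m$ in the second.

For the fivefold $(2,3)$ we have $c_{m+1}=1$. For the other six Calabi–Yau families $c_{m+1}=d_1$. This proves the first claim.

For the second, write $\sigma=\sum(d_i-1)$. Then $\kappa=\sigma-2m$ and
$$c_m=(m-2)(d_1-2)+\sigma-4.$$

- If $r=1$ and $d_1\ge3$, this is positive except for cubics with $m\le4$ and for quartic and quintic threefolds.
- If $r\ge2$ and $d_1\ge3$, then $c_m\ge d_1+d_r-6\ge d_r-d_1$. It is positive except for the threefold $(3,3)$.
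- If $d_1=2$, then $c_m=(d_r-2)+\bigl(\sum_{i<r}(d_i-1)-3\bigr)$. The inequality fails only for $(2)$, $(2,d)$, $(2,2,d)$ and $(2,2,2,2)$. ∎

When $c_m=0$ the quadrics of the Veronese variety give relations of degree $m$. The next lemma controls them.

Let $m\ge3$, and let $q_1,\dots,q_s$ be general quadrics, with $s=2$ or $4$. Put $A=\mathbb C[y_1,\dots,y_s]$ and $\ell_j=\sum_iy_i\,\partial q_i/\partial x_j$. Let $\Sigma\subset\mathbb P^{s-1}$ be the set of members of corank at least 2. It is empty if $s=2$. If $s=4$, it consists of $\binom{N+1}{3}$ quadrics of corank 2, at which the web is transversal to the corank 2 locus. We write $\mathfrak p_Q\subset A$ for the ideal of $Q\in\Sigma$.

Denote the product of $\operatorname{Sym}(S_2)$ by a dot. The kernel $I$ of $\operatorname{Sym}(S_2)\to S$ is generated by $I_2$, which is the Schur module $\mathbb S_{(2,2)}S_1$. Define a graded $\operatorname{Sym}(A_1\otimes S_2)$-module $\widetilde M$ by
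$$\widetilde M_{m-2+k}=A_{m-2+k}\otimes\operatorname{Sym}^k(S_2),\qquad k\ge0.$$
Let $G$ be the quotient of $A\otimes I_2$ by the $A$-submodule generated by the elements

$$\sum_k a_k\cdot(v_k\ell_j),\qquad a_k\in S_2,\quad v_k\in S_1,\quad\sum_k a_kv_k=0.\tag3$$

We grade $G$ by the degree in $A$.

**Lemma 3.4.**

1. *$\widetilde M$ is generated in degree $m-2$, with relations in degree $m-1$.*
2. *In positive degrees, $G\cong\bigoplus_{Q\in\Sigma}A/\mathfrak p_Q$.*

*Proof.* For (1), apply Lemma 3.1 on $\mathbb P^{s-1}$, with $\mathcal E=S_2\otimes\mathcal O(1)$ and $a=m-2\ge1$.

For (2), consider the map $S_1^\vee\otimes A(-1)\to S_1\otimes A$ given by the $\ell_j$. Let $G_\bullet$ be its Schur complex of shape $(2,2)$ [1]. This is a direct summand of the fourth tensor power, and $G_i$ is a sum of copies of $A(-i)$. By Pieri's rule, an equivariant map $\mathbb S_{(2,1)}S_1\otimes S_1\to\mathbb S_{(2,2)}S_1$ is unique up to a scalar. Hence $H_0(G_\bullet)=G$.

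Near a point of corank at most 1, the map is homotopy equivalent to a map of line bundles, whose Schur complex of shape $(2,2)$ is zero. Near $Q\in\Sigma$, it is equivalent to a symmetric $2\times2$ matrix whose entries are local coordinates. There $H_0$ is the structure sheaf of the reduced point. In particular, all homology modules of $G_\bullet$ have Krull dimension at most 1.

It follows that the local cohomology module $H^k_{\mathfrak m}(G)$, for $k=0,1$, is a subquotient of $\mathbb H^k_{\mathfrak m}(G_\bullet)$. The latter is a subquotient of $H^s_{\mathfrak m}(G_{s-k})$, which lives in degrees $\le-k$. So in positive degrees $G$ equals the module of sections of its sheaf. ∎

## 4. Finite generation of the Abel–Jacobi image

We now prove Theorem 2 for the three remaining series. Throughout, $X$ has level at least 3 and is not of Calabi–Yau type. In each case we find an extension $E$ of a variation $H$ of type $(m,m)$ by $V$ such that

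$$\operatorname{Tor}_0(R(E))_p=\operatorname{Tor}_1(R(E))_p=0\qquad\text{for }p\ge m.\tag4$$

Lemma 2.1 then gives $H^0(B,E)=H^1(B,E)=0$. Hence the connecting map $H^0(B,H)\to H^1(B,V)$ is an isomorphism.

**Proposition 4.1.** *Theorem 2 holds for the multidegree $(2,d)$.*

*Proof.* Take $E=E'$. The primitive cohomology of the quadric $Y$ is spanned by the difference of its rulings, so we only need (4). Our assumptions on $X$ say that
$$(m-2)d+\kappa=(m-1)d-2m\ge1.\tag5$$

Choose coordinates with $f_1=\frac12\sum x_j^2$, and put $g_j=\partial f_2/\partial x_j$. Then $\partial F/\partial x_j=y_1x_j+y_2g_j$. Modulo these elements, every element of $T$ lies in $T_0=y_2S_d$. By (1), it suffices to show that over $\operatorname{Sym}T_0$ the module $R'$ has generators in degrees $\le m-2$ and relations in degrees $\le m-1$.

Let $L(a)$ be the image of $M(a)$ in $\mathbb C[x,y]/(\partial F/\partial x_j)$. Let $L_0(a)\subset L(a)$ be the image of $M_0(a)=\bigoplus y_2^qS_{qd+a}$. The quotient $L(a)/L_0(a)$ is spanned by monomials $y_1^iy_2^k$ with $2i+dk+a=0$. Since $\kappa=d-2m$, it lives in degrees $\le m-2$ if $a=\kappa$, and in degrees $\le m-1$ if $a=\kappa-2$.

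The kernel of $M_0(a)\to L_0(a)$ consists of the combinations of the elements $y_2(x_ig_j-x_jg_i)\in T_0$. To see this, suppose that $\sum h_j(y_1x_j+y_2g_j)$ does not involve $y_1$. The leading coefficients of the $h_j$ in $y_1$ form a syzygy of the $x_j$. Subtracting Koszul syzygies of the $\partial F/\partial x_j$, we can make the $h_j$ independent of $y_1$. Then $\sum h_jx_j=0$, and the claim follows.

By (5) and Lemma 3.1, $L_0(\kappa)$ has generators in degrees $\le m-2$ and relations in degrees $\le m-1$. The same is then true of $L(\kappa)$. Likewise $L(\kappa-2)$ is generated in degrees $\le m-1$. Since $R'=L(\kappa)/f_1L(\kappa-2)$, we are done. ∎

**Proposition 4.2.** *Theorem 2 holds for the multidegree $(2,2,d)$.*

*Proof.* Again take $E=E'$. Write $Y$ as $\sum x_j^2=\sum b_jx_j^2=0$. Its primitive cohomology has dimension $N=n+4$. Forgetting $x_j$ makes $Y$ a double cover of a smooth quadric, and the difference of the rulings pulls back to a primitive class $\lambda_j\ne0$. Changing the sign of $x_i$ fixes $\lambda_i$ and changes the sign of the other $\lambda_j$. So the $\lambda_j$ form a basis. Their restrictions to $X$ are the cycles $Z_Q$.

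Here $c_m=d-3$, so Lemma 3.2 gives (4) for $d\ge4$. Let $d=3$, so that $m\ge3$. By the same lemma, it remains to show that $\operatorname{Tor}_1(M(\kappa))_m$ maps to zero in $\operatorname{Tor}_1(R')_m$.

The former group is graded by the monomials $\mu=y^\alpha x^\beta$ with $|\alpha|=m$ and $|\beta|=4+k$, where $k=\alpha_3$. Its $\mu$-component is the reduced $H_0$ of a graph. The vertices are the monomials $t\in T$ dividing $\mu$, and $t,t'$ are joined when $tt'$ divides $\mu$.

We claim that this graph is connected if $k\ge1$. Call two monomials in $x$ *close* if they differ in at most one factor. Any two divisors of $x^\beta$ of the same degree are linked by a chain of close divisors.

- If $k=m$, then $|\beta|\ge7$. So two vertices with close $x$-parts are adjacent or have a common neighbour.
- If $1\le k<m$, every vertex involving $y_3$ is adjacent to one that does not, because $|\beta|\ge5$. So consider two vertices without $y_3$ and with close $x$-parts. For $k\ge2$ they have a common neighbour involving $y_3$. For $k=1$ they are linked through a vertex without $y_3$ when they involve the same $y_i$, since $m-1\ge2$. Finally, if $y_1y_2$ divides $\mu$, some vertex involving $y_1$ is adjacent to one involving $y_2$.

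Thus only $k=0$ contributes. By Lemma 3.4(1) with $s=2$, its contribution is $A_m\otimes I_2$. Take $a_k,v_k$ as in (3), $y\in A_1$ and $w\in A_{m-2}$. The Koszul cycle
$$\sum_k ya_k\otimes wv_k\,\partial F/\partial x_j$$
has coefficients in $J'$, and its class is $yw$ times (3). So $\operatorname{Tor}_1(R')_m$ is a quotient of $G_m$, which is zero by Lemma 3.4(2). ∎

For four quadrics there is no single variety $Y$ from which all the cycles are restricted, and we use the normal functions themselves.

**Proposition 4.3.** *Theorem 2 holds for the multidegree $(2,2,2,2)$.*

*Proof.* Here $m\ge3$ and $N=n+5$. The quadrics of rank $n+3$ are the $\binom{n+6}{3}$ elements of $\Sigma$. Let $E_Q$ be the extension of $\mathbb Q(-m)$ by $V$ defined by $Z_Q$, and let $E$ be the extension of $\mathbb Q(-m)^\Sigma$ defined by all of them. Then
$$0\to\mathbb C^\Sigma\to R(E)\to R\to0,$$
with $\mathbb C^\Sigma$ in degree $m$.

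We have $\kappa=4-2m$ and $c_m=0$. So $M(\kappa)$ is a quotient of $\widetilde M$, with equality in degrees $<m$, and $J$ is generated by $J_{m-1}$ (Lemma 3.2). Let $\widetilde R$ be the quotient of $\widetilde M$ by the submodule generated by $J_{m-1}$. By Lemma 3.4(1), its generators and relations have degrees $<m$. Hence the surjection $\widetilde R\to R$ lifts to
$$\varphi:\widetilde R\to R(E),$$
and (4) will follow if $\varphi$ is an isomorphism.

Let $K$ be the kernel of $\widetilde R\to R$. It is generated by the image of $A_m\otimes I_2$. The multiples of (3) die in $\widetilde R$, so $K_m$ is a quotient of $G_m$, and $K_{m+1}$ is a quotient of $S_2\otimes G_{m+1}$.

*Step 1: $K_{m+1}=0$.* Fix $Q\in\Sigma$, represented by a vector in $\mathbb C^4$. By Lemma 3.4(2) we may choose generators $g'$ and $g$ of the $Q$-summands of $G_m$ and $G_{m+1}$ with $y_ig'=y_i(Q)g$. For $v\in S_1$, the definition of $\widetilde R$ gives
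$$q_i\cdot g=0,\qquad (v\,\ell_j(Q))\cdot g=(v\ell_j)\cdot g'=0.$$
The linear forms $\ell_j(Q)$ define the vertex of $Q$, which is a line. By transversality the $q_i$ span the quadratic forms on this line. So the $q_i$ and the $v\,\ell_j(Q)$ span $S_2$, and $S_2\cdot g=0$. Thus $K=K_m$.

*Step 2: the composite $G_m\to K\to\mathbb C^\Sigma$ is diagonal and invertible.* Fix $Q$, and let $\varphi_Q$ be the corresponding component. Choose a basis of the web with $q_1=Q$ and with $q_2,q_3$ general. Then $Y=\{q_1=q_2=q_3=0\}$ misses the vertex of $Q$, and it is smooth by Bertini's theorem. The rulings of $Q$ give a nonzero primitive algebraic class on $Y$, and its restriction to $X$ is $Z_Q$.

The deformations that fix $q_1$ have tangent space $T_Q=\langle y_2,y_3,y_4\rangle\otimes S_2$. Along them, $E_Q$ is a subvariation of the variation $E'$ of (2). So $R(E_Q)$ is a quotient of $R'$ as a module over $\operatorname{Sym}T_Q$. This has two consequences.

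First, let $y,y'\in\langle y_2,y_3,y_4\rangle$ and $\sum a_k\cdot b_k\in I_2$. The operator $\sum(ya_k)(y'b_k)$ is zero on $R'$, hence on $R(E_Q)$. So $\varphi_Q$ vanishes on $yy'G_{m-2}$. Since $m-2\ge1$, Lemma 3.4(2) shows that $\varphi_Q$ vanishes on every summand of $G_m$ other than that of $Q$.

Second, $R'_m/T_QR'_{m-1}$ is a quotient of the degree 4 part of $S/(\partial q_1/\partial x_j,q_2,q_3)$. This is the ring of binary forms modulo two coprime quadrics, which vanishes in degree 4. So $R(E_Q)$ has no generator of degree $m$. Hence $\widetilde R_m\to R(E_Q)_m$ is onto, and $\varphi_Q\ne0$.

By Steps 1 and 2, $\varphi$ maps $K$ isomorphically onto $\mathbb C^\Sigma$. Therefore $\varphi$ is an isomorphism. ∎

This completes the proofs of Theorems 1 and 2.

## 5. Infinite generation on sections of the cubic sevenfold

Now let $Y\subset\mathbb P^8$ be a smooth cubic and $X\subset Y$ a smooth section of degree $d\ge5$. Let $U$ be the space of such pairs of equations. Nori's theorem keeps $Y$ fixed; we obtain a low bound on $d$ by letting $Y$ move too.

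**Proposition 5.1.** *For every smooth morphism $B\to U$, with families $\mathcal X_B\subset\mathcal Y_B$, the restriction $H^8(\mathcal Y_B,\mathbb Q)\to H^8(\mathcal X_B,\mathbb Q)$ is an isomorphism.*

*Proof.* For $k\le9$ we have $H^k(\mathcal Y_B,\mathcal X_B)=H^{k-7}(B,E')$, and $E'$ has weights $\ge6$. By Lemma 2.1 and (1), it suffices to prove that
$$\operatorname{Tor}_j(R')_p=0\qquad\text{for }j\le2,\ p\ge j+2.\tag6$$

Here $\kappa=d-6\ge-1$. The ten sections $f_1,\partial F/\partial x_j$ have no common zero on $P$, so their Koszul complex of sheaves is exact. After twisting by $\mathcal O(q,\kappa)$, its $b$-th term $\mathcal K_b$ is a sum of copies of
$$\mathcal O(q-b,\ \kappa+b)\qquad\text{and}\qquad\mathcal O(q-b+1,\ \kappa+b-4).$$
Only the first kind occurs for $b=0$, and only the second for $b=10$.

The bundle $\mathcal O(s,a)$ has cohomology only in degrees $0$ and $8$ if $s\ge0$, and only in degrees $1$ and $9$ if $s<0$. Its $H^8$ vanishes when $a\ge0$. It follows that $H^{b-2}(\mathcal K_b)=0$ for $b\ge3$ and $q\ge4$. Hence the complex of modules of sections
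$$M^2\to M^1\to M^0\to R'\to0$$
is exact in degrees $\ge4$, and it is exact at $M^0$ in all degrees.

So (6) follows if $\operatorname{Tor}_{j-b}(M^b)_p=0$ for $0\le b\le j$. By Lemma 3.1, it suffices that $3+\kappa+b\ge j-b$ for summands of the first kind, and that $2+\kappa+b\ge j-b$ for those of the second. Both inequalities hold, since $\kappa\ge-1$, $j\le2$, and $b\ge1$ for the second kind. ∎

*Proof of Theorem 3.* We follow Nori's argument [14]. Let $\xi$ be a homologically trivial cycle of codimension 4 on $Y$, and suppose that $\xi|_X$ is algebraically equivalent to zero. We show that the Abel–Jacobi image of $\xi$ is torsion. Since $\rho(Y)=\infty$ by [2], this will prove the theorem.

The pair $(Y,X)$ is very general, so the data spread out over an étale $B\to U$. We obtain a cycle $\Xi$ on $\mathcal Y_B$, a smooth projective family of connected curves $C\to B$ with sections $s,s'$, and a cycle $\Gamma$ on $\mathcal X_C$, such that
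$$[\Xi]|_{\mathcal X_B}=s^*[\Gamma]-s'^*[\Gamma].$$
By Proposition 5.1 for $C$, the class $[\Gamma]$ extends to a class $\gamma\in H^8(\mathcal Y_C,\mathbb Q)$. By Proposition 5.1 for $B$, we have $[\Xi]=s^*\gamma-s'^*\gamma$.

Let $V$ be the local system with fibre $H^7(Y,\mathbb Q)$. The quotient of $H^8(\mathcal Y_C,\mathbb Q)$ by the classes coming from $C\times\mathbb P^8$ is $H^1(C,V)$. Let $\bar\gamma$ be the image of $\gamma$ in it. The class of the normal function of $\Xi$ is then $s^*\bar\gamma-s'^*\bar\gamma$.

The restriction of $\bar\gamma$ to the fibres of $C\to B$ is a flat map $H_1(C_b)\to V_b$. By the theorem of the fixed part, its Hodge components are flat. The local system $V_{\mathbb C}$ is irreducible on $B$ by [4], so a nonzero component would be surjective. This is impossible, because $V$ has four nonzero Hodge numbers and $H_1(C_b)$ has at most two.

Hence $\bar\gamma$ comes from $H^1(B,V)$, and $s^*\bar\gamma=s'^*\bar\gamma$. The normal function of $\Xi$ has class zero, so it is torsion. ∎
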